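\documentclass{siamltex}
\usepackage{amsmath,amssymb,amsfonts,bm}
\newcommand{\e}{{\mathrm e}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\p}{\widetilde{p}}
\newcommand{\wrho}{\widetilde{\rho}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\wPsi}{\widetilde{\Psi}}
\newcommand{\hl}{\widehat{\ell}}
\newcommand{\result}[2]{\medskip\noindent{\bf (#1)} {\em #2}\medskip}

\begin{document}

\title{Non-local interface conditions and Sinai diffusion for snapping out Brownian motion in multi-layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Transport through a stack of semi-permeable membranes can be modeled at the single-particle level by snapping out Brownian motion (BM), in which a crossing is attempted whenever a boundary local time reaches a random threshold. Non-exponential thresholds describe membranes with memory, but the associated interface conditions have only been obtained when every layer has an exponential end. In this paper we treat arbitrary threshold distributions at all interfaces. We first prove that the renewal equation is equivalent to a diffusion equation in which each layer carries an explicit symmetric $2\times 2$ permeability kernel. We then show that the interface conditions are local in space if and only if every layer has an exponential end, and that a kernel has $n$ finite moments if and only if the smaller of its two thresholds has $n+1$. The second criterion corrects an earlier claim that gamma thresholds produce heavy tails in finite layers. Next we solve the first passage time problem for any number of layers. Finally, we establish a dichotomy for random stacks of symmetric membranes. If the Hankel transforms of the threshold distributions satisfy a certain identity, then the particle diffuses with an explicit effective diffusivity. Otherwise its displacement is of order $(\ln t)^2$ and obeys Sinai's law. In particular, any positive fraction of non-Markovian membranes in an otherwise Markovian stack destroys normal diffusion.
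\end{abstract}

\section{Introduction}

Arrays of parallel semi-permeable barriers are a standard model of cells coupled by gap junctions, of tissues probed by magnetic resonance, and of composite materials \cite{Tanner78,Powles92,Novikov11,Moutal19}. In the classical one-dimensional (1D) theory, the flux through a barrier equals a constant permeability $\kappa$ times the jump in concentration. The barriers then act as resistances in series. On large scales the motion is diffusive, with $1/D_{\rm eff}=1/D+1/\kappa L$ for barriers a distance $L$ apart \cite{Tanner78}.

The single-particle process behind these conditions is Lejay's snapping out Brownian motion (BM) \cite{Lejay16}. The particle is reflected at a barrier until its local time there reaches an exponential threshold, and a fair coin then decides on which side it continues. Following Grebenkov's encounter-based theory of surface reactions \cite{Grebenkov20}, Bressloff allowed the threshold to be non-exponential. He showed that a single barrier then acquires a time-dependent permeability \cite{Bressloff22,Bressloff23a}.

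The multi-layer problem was taken up in Ref.~\cite{Bressloff23}, which is our starting point. For exponential thresholds, that paper proves the equivalence of a renewal equation and the classical diffusion equation. For general thresholds, it gives a renewal equation whose coefficients involve a double inverse Laplace transform. Interface conditions are obtained when exponential and non-exponential barriers alternate, and the resulting kernels are reported to be heavy-tailed. Layers with two non-exponential ends are left open. The double inversion itself is known. Grebenkov carried it out for an interval in terms of Bessel functions \cite{Grebenkov20a}, and recently for general domains as an expansion in the number of switches between targets \cite{Grebenkov26}. These works concern a single absorbing domain. To our knowledge, neither the interface conditions for a general stack nor its large-scale behavior have been determined.

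In this paper we address both questions. We begin in section 2 with a single layer. There we rederive the switching expansion, average it over the thresholds, and show that it is equivalent to a matrix Robin condition. In section 3 we join the layers and prove the equivalence of the renewal and diffusion equations for arbitrary thresholds (result A). We then show that the diffusion equation has local interface conditions precisely when every layer has an exponential end (result B), and give a necessary and sufficient condition for heavy tails (result C). The latter is not met by the example in Ref.~\cite{Bressloff23}. In section 4 we solve the first passage time (FPT) problem, and classify the pairs of membranes that generate no net bias. Finally, in section 5, we prove that a random stack of symmetric membranes either homogenizes or exhibits Sinai diffusion \cite{Sinai82}, according to this classification (result D). The general idea that disorder and broken detailed balance can combine to give Sinai diffusion is familiar from ratchets and active particles \cite{Harms97,BenDor19}. What is new here is the mechanism, and the exact criterion for it to operate.

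\section{Encounter-based diffusion in a single layer}

Consider reflected BM in $[0,L]$,
\begin{equation}
dX(t)=\sqrt{2D}\,dW(t)+d\ell_0(t)-d\ell_1(t),
\end{equation}
where $\ell_0$ and $\ell_1$ are the local times at $x=0$ and $x=L$. Let $\hl_0,\hl_1$ be thresholds that are independent of each other and of $X$, and set $\Psi_i(\ell)=\P[\hl_i>\ell]$. The particle is killed at the first time $\calT$ at which some $\ell_i$ exceeds $\hl_i$. We assume that $\Psi_i(0)=1$, and that both thresholds are almost surely finite, except that one of them may be identically infinite. An infinite threshold represents a reflecting wall and counts as exponential with rate zero. The thresholds need not have densities or moments. Laplace transforms are denoted by a tilde.

For $s>0$ let $\gamma=\sqrt{s/D}$ and
\begin{equation}
\alpha=\gamma\coth\gamma L,\qquad \beta=\frac{\gamma}{\sinh \gamma L},\qquad r=\frac{\beta}{\alpha}=\frac{1}{\cosh\gamma L}.
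\end{equation}
These are even in $\gamma$, and so are analytic at $s=0$, where $\alpha=\beta=1/L$. We also need
\begin{equation}
{\bm\eta}(x)=\begin{pmatrix}\eta_0(x)\\ \eta_1(x)\end{pmatrix}=\frac{1}{\sinh\gamma L}\begin{pmatrix}\sinh\gamma(L-x)\\ \sinh\gamma x\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}\alpha&-\beta\\-\beta&\alpha\end{pmatrix}.
\end{equation}
Here $\eta_i(x)$ is the Laplace transformed density of the time to reach end $i$ before the other end. The rows of the Dirichlet-to-Neumann matrix $\Lambda$ are $(-\eta_i'(0),\eta_i'(L))$.

\subsection{Decomposition into sojourns}

We will express everything in terms of the matrix
\begin{equation}
\calG_{ik}(s)=\E_i\int_0^{\calT}\e^{-st}d\ell_k(t),\qquad i,k=0,1,
\end{equation}
where $\E_i$ indicates that the particle starts at end $i$. Call the path from $x=0$ up to the first time $\theta$ that it hits $x=L$ a left sojourn, and define right sojourns similarly. Apply It\^o's formula on $[0,\theta]$ to $\e^{-st-z\ell_0(t)}w(X(t))$, first with $w=\eta_1+\beta\eta_0/(\alpha+z)$ and then with $w=\eta_0$. In the first case $w'(0)=zw(0)$, so the local time term drops out. We obtain
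\begin{equation}
\label{soj}
\E_0\,\e^{-s\theta-z\ell_0(\theta)}=\frac{\beta}{\alpha+z},\qquad \E_0\int_0^{\theta}\e^{-st-z\ell_0(t)}d\ell_0(t)=\frac{1}{\alpha+z}.
\end{equation}
Hence, with the discount $\e^{-st}$ included, the local time gained in a completed sojourn has density $\beta\e^{-\alpha\ell}$, and a sojourn in progress has weight $\e^{-\alpha\ell}d\ell$. Successive sojourns are independent. It follows that the weight for surviving $n\geq1$ completed left sojourns is
\begin{equation}
\label{un}
u_n=\frac{\beta^n}{(n-1)!}\int_0^\infty\ell^{n-1}\e^{-\alpha\ell}\Psi_0(\ell)d\ell=r^n\,\P[N_0\geq n].
\end{equation}
Here and below, given the thresholds, $N_0$ and $N_1$ are independent Poisson variables with means $\alpha\hl_0$ and $\alpha\hl_1$. Similarly, $v_n=r^n\P[N_1\geq n]$ for right sojourns, and $u_0=v_0=1$.

If the particle starts at $x=0$, then the $(n+1)$-th left sojourn contributes $\beta^{-1}u_{n+1}v_n$ to $\calG_{00}$, and the $(n+1)$-th right sojourn contributes $\beta^{-1}u_{n+1}v_{n+1}$ to $\calG_{01}$. Summing over $n\geq0$ and exchanging the ends gives
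\begin{equation}
\label{G}
\calG=\frac1\beta\begin{pmatrix}A&C\\C&B\end{pmatrix},\quad A=\sum_{n}u_{n+1}v_n,\quad B=\sum_{n}u_nv_{n+1},\quad C=\sum_{n}u_{n+1}v_{n+1}.
\end{equation}
This is the switching expansion of Refs.~\cite{Grebenkov20a,Grebenkov26}, averaged over the thresholds. It also holds at $s=0$, where the sums may be infinite. Since
\begin{equation}
\label{AC}
A-\frac{C}{r}=\E\big[r^{2N_1+1};N_1<N_0\big],\qquad B-\frac Cr=\E\big[r^{2N_0+1};N_0<N_1\big],
\end{equation}
and $C>0$, we have $\det\calG(s)>0$ for $s>0$. The same is true at $s=0$ if $C$ is finite there, because the two right-hand sides cannot both vanish.

\subsection{Matrix Robin condition}

Let $p(x,t|x_0)$ be the density of the surviving particle. Let ${\bf f}(x_0,t)=(f_0,f_1)^\top$ be the densities of the time of killing at the two ends. No local time accumulates before the first hit of the boundary. Therefore, for $w\in C^2[0,L]$, It\^o's formula gives
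\begin{align}
\E_{x_0}\big[\e^{-s\calT}w(X(\calT))\big]-w(x_0)&=\E_{x_0}\int_0^{\calT}\e^{-st}(Dw''-sw)(X(t))dt\nonumber\\
&\quad+\big(w'(0),-w'(L)\big)\,\calG\,{\bm\eta}(x_0).
\end{align}
First take $w=\eta_0,\eta_1$. Next take $w=\int G^\infty(\cdot,x)g(x)dx$, where $g$ is continuous and $G^\infty$ is the Dirichlet Green's function of $s-D\partial_x^2$. In the latter case $Dw'(0)=\int\eta_0g\,dx$ and $-Dw'(L)=\int\eta_1g\,dx$. These choices yield, for all $x_0\in[0,L]$,
\begin{subequations}
\label{fp}
\begin{align}
\widetilde{\bf f}(x_0,s)&=(I-\Lambda\calG){\bm\eta}(x_0),\label{f}\\
\p(x,s|x_0)&=G^\infty(x,x_0)+D^{-1}{\bm\eta}(x)^\top\calG\,{\bm\eta}(x_0).
\end{align}
\end{subequations}
The boundary values of $\p$ form the vector $D^{-1}\calG{\bm\eta}(x_0)$. Eliminating ${\bm\eta}(x_0)$, we find that
\begin{equation}
\label{K}
\widetilde{\bf f}(x_0,s)=\wK(s)\begin{pmatrix}\p(0,s|x_0)\\ \p(L,s|x_0)\end{pmatrix},\qquad 
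\wK=\frac{D\beta}{AB-C^2}\begin{pmatrix}B&-C\\-C&A\end{pmatrix}-D\Lambda .
\end{equation}
That is, $\wK=D(\calG^{-1}-\Lambda)$. This matrix is symmetric and does not depend on $x_0$.

It also defines a causal kernel $K(t)$. To see this, let $|s|\to\infty$ with ${\rm Re}\,s>0$, so that $|\arg\gamma|<\pi/4$. Then $\alpha/\gamma\to1$, $\beta$ is exponentially small, and $\alpha\wPsi_i(\alpha)\to1$. Since $|u_n|,|v_n|\leq(|\beta|/{\rm Re}\,\alpha)^n$, it follows that $\gamma\calG\to I$. Thus $\wK$ is analytic and $O(|s|^{1/2})$ in a right half-plane, and so is the Laplace transform of a distribution supported in $t\geq0$.

As a check, suppose that $\Psi_0(\ell)=\e^{-z_0\ell}$. Then $u_n=u_1^n$ with $u_1=\beta/(\alpha+z_0)$, so that $A=u_1(1+C)$, $C=u_1B$ and $B=\beta\wPsi_1(\alpha-\beta u_1)$. Hence
\begin{equation}
\label{diag}
\wK=D\,{\rm diag}\left(z_0,\ \frac{1}{\wPsi_1(h(s))}-h(s)\right),\qquad h(s)=\frac{s/D+z_0\alpha}{\alpha+z_0},
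\end{equation}
which is the scalar kernel found in Ref.~\cite{Bressloff23}.

\section{Generalized snapping out BM in a layered medium}

We now take $m\geq2$ layers $[a_{j-1},a_j]$ with widths $L_j$ and diffusivities $D_j$. The thresholds of layer $j$ have survival functions $\Psi^+_{j-1}$ at the left end and $\Psi^-_j$ at the right end. Only the two exterior thresholds are allowed to be infinite. The process is that of Ref.~\cite{Bressloff23}. A round of reflected BM runs in one layer until it is killed as in section 2. If this happens at an interior interface, then a new round starts there at once, on either side with probability $1/2$, with zero local times and fresh thresholds. Killing at $a_0$ or $a_m$ is permanent. A subscript $j$ on a quantity from section 2 refers to layer $j$.

\subsection{Last renewal equation}

Let the initial position $x_0$ lie inside one of the layers. Let $\calN_k(s)$ be the mean of $\sum\e^{-st}$, the sum being over the times $t$ of all restarts at $a_k$, and set $\calN_0=\calN_m=0$. Decomposing paths according to their last restart, the density in layer $j$ satisfies
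\begin{equation}
\label{ren1}
\wrho_j(x,s)=\p_j(x,s|x_0)+\tfrac12\calN_{j-1}\,\p_j(x,s|a_{j-1})+\tfrac12\calN_j\,\p_j(x,s|a_j).
\end{equation}
Terms containing $x_0$ are understood to vanish unless $x_0$ is in layer $j$. The Laplace transformed killing rates at the two ends of the layer are
\begin{equation}
\label{ren2}
{\bf J}_j\equiv\begin{pmatrix}J^+_{j-1}\\J_j^-\end{pmatrix}=\widetilde{\bf f}_j(x_0,s)+\tfrac12\calN_{j-1}\,\widetilde{\bf f}_j(a_{j-1},s)+\tfrac12\calN_j\,\widetilde{\bf f}_j(a_j,s).
\end{equation}
Each killing at an interior interface is a restart, so
\begin{equation}
\label{ren3}
\calN_k=J_k^-+J_k^+,\qquad 1\leq k<m.
\end{equation}
Equations (\ref{ren2}) and (\ref{ren3}) have the form $\calN_k=F_k+\sum_i\calN_i\Pi_{ik}$. Here $\Pi_{ik}\geq0$ is the discounted probability that a round begun at $a_i$ ends at $a_k$. Rounds have positive duration, so the row sums of $\Pi$ are less than one for $s>0$. Hence the $\calN_k$ are finite and are the unique solution of this tridiagonal system.

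\subsection{Equivalence of the renewal and diffusion equations}

Introduce the vectors
\[
{\bm\rho}_j=\begin{pmatrix}\wrho_j(a_{j-1},s)\\ \wrho_j(a_j,s)\end{pmatrix},\qquad {\bf b}_j={\bm\eta}_j(x_0),\qquad {\bf c}_j={\bf b}_j+\frac12\begin{pmatrix}\calN_{j-1}\\ \calN_j\end{pmatrix}.
\]
By equations (\ref{fp}) and (\ref{K}), the renewal equations (\ref{ren1}) and (\ref{ren2}) are the same as
\begin{equation}
\label{compact}
\wrho_j(x,s)=G_j^\infty(x,x_0)+{\bm\eta}_j(x)^\top{\bm\rho}_j,\qquad D_j{\bm\rho}_j=\calG_j{\bf c}_j,\qquad {\bf J}_j=\wK_j{\bm\rho}_j.
\end{equation}
The first relation is the general solution of
\begin{subequations}
\label{PDE}
\begin{equation}
\label{PDEa}
D_j\partial_x^2\wrho_j-s\wrho_j=-\delta(x-x_0),\qquad a_{j-1}<x<a_j.
\end{equation}
Its outward fluxes are $(D_j\partial_x\wrho_j(a_{j-1}),-D_j\partial_x\wrho_j(a_j))^\top={\bf b}_j-D_j\Lambda_j{\bm\rho}_j$. Given ${\bf J}_j=\wK_j{\bm\rho}_j$, the second relation in (\ref{compact}) holds if and only if this vector equals ${\bf J}_j-\frac12(\calN_{j-1},\calN_j)^\top$. Using (\ref{ren3}), we obtain
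\begin{align}
D_k\partial_x\wrho_k(a_k,s)&=D_{k+1}\partial_x\wrho_{k+1}(a_k,s)=\tfrac12\big[J_k^+-J_k^-\big],\quad 1\leq k<m,\label{PDEb}\\
D_1\partial_x\wrho_1(a_0,s)&=J_0^+,\qquad D_m\partial_x\wrho_m(a_m,s)=-J_m^-,\label{PDEc}
\end{align}
where
\begin{align}
J_k^+&=\wK_{k+1}^{00}(s)\,\wrho_{k+1}(a_k,s)+\wK_{k+1}^{01}(s)\,\wrho_{k+1}(a_{k+1},s),\label{PDEd}\\
J_k^-&=\wK_{k}^{11}(s)\,\wrho_{k}(a_k,s)+\wK_{k}^{01}(s)\,\wrho_{k}(a_{k-1},s).\label{PDEe}
\end{align}
\end{subequations}
Conversely, take any solution of (\ref{PDE}) and define $\calN_k$ by (\ref{ren3}). The same steps in reverse give (\ref{compact}), and hence the renewal equations. We have thus proved the following.

\result{A}{For arbitrary threshold distributions and every $s>0$, the Laplace transformed density of multi-layer snapping out BM is the unique solution of (\ref{PDE}), with kernels given by (\ref{un}), (\ref{G}) and (\ref{K}).}

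If both thresholds at $a_k$ are exponential, with rates $2\kappa_k/D_k$ and $2\kappa_k/D_{k+1}$, then (\ref{PDEb}) reduces to the classical condition with permeability $\kappa_k$. In general, however, the flux through $a_k$ also depends on the history of the density at $a_{k-1}$ and $a_{k+1}$.

\subsection{Locality of the interface conditions}

Call the interface $a_k$ local if, for each $s>0$, its flux is a linear combination of $\wrho_k(a_k,s)$ and $\wrho_{k+1}(a_k,s)$ with coefficients independent of $x_0$. As $x_0$ varies, the vectors $({\bf b}_1,\ldots,{\bf b}_m)$ span ${\mathbb R}^{2m}$. Equations (\ref{PDE}) express them as a fixed linear function of $({\bm\rho}_1,\ldots,{\bm\rho}_m)$, so the latter vectors also span ${\mathbb R}^{2m}$. Hence $a_k$ is local if and only if $\wK^{01}_k\equiv\wK^{01}_{k+1}\equiv0$.

It remains to decide when $\wK^{01}$ vanishes for a given layer. From (\ref{K}) and the Cauchy--Binet formula,
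\begin{align}
\wK^{01}&=-\frac{D\beta\,\Delta}{AB-C^2},\nonumber\\
\Delta&\equiv(1+C)C-AB=\sum_{0\leq i<n}(u_iu_{n+1}-u_{i+1}u_n)(v_iv_{n+1}-v_{i+1}v_n).\label{Delta}
\end{align}
If either threshold is exponential, then $u_n$ or $v_n$ is geometric and $\Delta\equiv0$. For the converse we must rule out cancellations in the sum.

For a measurable function $g$ of polynomial growth on $[0,\infty)$, let $\lambda(g)$ be the infimum of its essential support. We use two classical facts, the theorem on bounded moments and Titchmarsh's convolution theorem \cite[section VI.5]{Yosida}:
\begin{equation}
\label{Tit}
\limsup_{\alpha\to\infty}\alpha^{-1}\ln|\widetilde g(\alpha)|=-\lambda(g),\qquad \lambda(g_0*g_1)=\lambda(g_0)+\lambda(g_1).
\end{equation}
Set $g_i(\ell)=\ell\Psi_i(\ell)-(\Psi_i*\Psi_i)(\ell)$ and $\lambda_i=\lambda(g_i)$. Then $\widetilde g_i=-\wPsi_i'-\wPsi_i^2$. By (\ref{un}), the term of (\ref{Delta}) with $n=1$ equals $\beta^4\widetilde g_0(\alpha)\widetilde g_1(\alpha)$.

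We first show that $\Psi_i$ is exponential on $[0,\lambda_i)$. Let $0<\lambda'\leq\lambda_i$ be finite. Since $\alpha\wPsi_i(\alpha)\to1$,
\[
\frac{d}{d\alpha}\left(\frac1{\wPsi_i}-\alpha\right)=\frac{\widetilde g_i}{\wPsi_i^2}=O(\alpha^2\e^{-\lambda'\alpha}).
\]
Therefore $1/\wPsi_i=\alpha+z_i+O(\alpha^2\e^{-\lambda'\alpha})$ for a constant $z_i$, and $z_i\geq0$ because $\wPsi_i\leq1/\alpha$. It follows that $\wPsi_i-1/(\alpha+z_i)=O(\e^{-\lambda'\alpha})$. By (\ref{Tit}), $\Psi_i(\ell)=\e^{-z_i\ell}$ on $[0,\lambda')$, as claimed. If $\lambda_i=0$ we simply put $z_i=0$.

Now suppose that neither threshold is exponential, so that $\lambda=\lambda_0+\lambda_1$ is finite. Fix $\epsilon\in(0,1)$ with $\epsilon\lambda<2L$. Equation (\ref{un}) and Chernoff's bound for the gamma distribution give
\[
\left|\frac{u_n}{r^{n}}-\Big(\frac{\alpha}{\alpha+z_0}\Big)^n\right|\leq\int_{\alpha\lambda_0}^\infty\frac{y^{n-1}\e^{-y}}{(n-1)!}dy\leq\epsilon^{-n}\e^{-(1-\epsilon)\alpha\lambda_0}.
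\]
Both terms on the left lie in $[0,1]$. Hence, for $i<n$,
\[
|u_iu_{n+1}-u_{i+1}u_n|\leq4(r/\epsilon)^{n+1}\e^{-(1-\epsilon)\alpha\lambda_0},
\]
and similarly for $v$. Summing over $n\geq2$ and using $\beta=r\alpha$, we find that
\begin{equation}
\Delta=r^4\alpha^4\,\widetilde g_0(\alpha)\widetilde g_1(\alpha)+O\big(r^6\e^{-(1-\epsilon)\alpha\lambda}\big),\qquad s\to\infty.
\end{equation}
In this limit $\alpha$ sweeps out a half-line and $r=O(\e^{-\alpha L})$. If $\Delta$ vanished identically, then $\widetilde g_0\widetilde g_1$ would be $O(\e^{-\alpha[2L+(1-\epsilon)\lambda]})$. Equation (\ref{Tit}) would then give $\lambda\geq2L+(1-\epsilon)\lambda$, contradicting the choice of $\epsilon$. This establishes the second result.

\result{B}{The kernel of a layer, of any given width, is diagonal if and only if at least one of its two thresholds is exponential. Consequently, all interfaces are local if and only if every layer has an exponential end.}

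Thus the restriction in Ref.~\cite{Bressloff23} cannot be removed within the class of scalar permeabilities. For example, take the gamma thresholds $\Psi_i(\ell)=(1+z_i\ell)\e^{-z_i\ell}$, and put $\zeta_i=z_i/(\alpha+z_i)$ and $\varrho=\beta^2/[(\alpha+z_0)(\alpha+z_1)]$. Then (\ref{Delta}) sums to $\Delta=\zeta_0^2\zeta_1^2\varrho^2/(1-\varrho)^4$, so that $\wK^{01}(s)<0$ for all $s\geq0$.

\subsection{Moments of the permeability kernels}

As in Ref.~\cite{Bressloff23}, we read off moments from derivatives at $s=0$. We say that $K$ has $n$ finite moments if $\wK$ extends to a $C^n$ function on $[0,\infty)$. Let $\hl_*=\min\{\hl_0,\hl_1\}$, whose survival function is $\Psi_*=\Psi_0\Psi_1$. Let $Q_i(t)=\P_i[\calT>t]$.

It\^o's formula for $(L-x)^2/2L$ shows that $\ell_0(t)-Dt/L$ is the sum of a bounded term and a continuous martingale with quadratic variation at most $2Dt$. The same holds for $\ell_1$. By the exponential martingale inequality, for each $\epsilon\in(0,1)$ there are $c_1,c_2>0$ such that both local times differ from $Dt/L$ by less than $\epsilon Dt/L$, except with probability $c_1\e^{-c_2t}$. Hence
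\begin{equation}
\label{sand}
\Psi_*\big((1+\epsilon)Dt/L\big)-c_1\e^{-c_2t}\leq Q_i(t)\leq\Psi_*\big((1-\epsilon)Dt/L\big)+c_1\e^{-c_2t}.
\end{equation}
Next, $\widetilde f_0+\widetilde f_1=1-s\widetilde Q_i$ for a particle starting at end $i$. Since $(1,\pm1)^\top$ are eigenvectors of $\Lambda$, equation (\ref{f}) implies that, as $s\to0$,
\begin{equation}
\label{GQ}
\calG\begin{pmatrix}1\\1\end{pmatrix}=D\gamma\coth(\gamma L/2)\begin{pmatrix}\widetilde Q_0\\ \widetilde Q_1\end{pmatrix},\qquad \calG\begin{pmatrix}1\\-1\end{pmatrix}=O(1).
\end{equation}
The factor $\gamma\coth(\gamma L/2)$ is analytic and non-zero at $s=0$, and each entry of $\calG$ is the Laplace transform of a positive measure. Therefore $\calG\in C^n[0,\infty)$ if and only if $\int_0^\infty t^nQ_i(t)dt<\infty$ for $i=0,1$. By (\ref{sand}), this is equivalent to $\E\,\hl_*^{\,n+1}<\infty$. Similarly, the abscissa of convergence of the transform of a positive measure is a singular point \cite[chapter II]{Widder}. So $\calG$ is analytic at $s=0$ if and only if $\hl_*$ has an exponential moment.

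These properties pass from $\calG$ to $\wK$, since $\det\calG(0)>0$. Conversely, suppose that $\wK$, and hence $\calG^{-1}$, is $C^n$ up to $s=0$ for some $n\geq1$. As $\calT$ is finite, $s\widetilde Q_i\to0$, and (\ref{GQ}) gives $\det\calG=o(1/s)$. Thus $s^{-1}\det\calG^{-1}\to\infty$. For a $C^1$ function this forces $\det\calG^{-1}(0)\neq0$, so $\calG$ is as smooth as $\wK$. We conclude the following.

\result{C}{For every integer $n\geq1$, the kernel of a layer has $n$ finite moments if and only if $\E[\min\{\hl_0,\hl_1\}^{n+1}]<\infty$. Its Laplace transform is analytic at $s=0$ if and only if $\min\{\hl_0,\hl_1\}$ has an exponential moment.}

In particular, one exponential end with positive rate makes all moments finite, whatever the other threshold. This disagrees with section 5.3 of Ref.~\cite{Bressloff23}, where the derivatives of $h(s)$ are stated to be singular at $s=0$. In fact $h$ is even in $\sqrt s$. Substituting $\alpha=1/L+sL/3D+O(s^2)$ into (\ref{diag}) gives
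\begin{equation}
h(0)=\frac{z_0}{1+z_0L},\qquad h'(0)=\frac LD\,\frac{1+z_0L+z_0^2L^2/3}{(1+z_0L)^2}.
\end{equation}
For the gamma threshold of shape 2 and rate $z_1$ considered there, $\wK^{11}=Dz_1^2/(2z_1+h)$. The normalized first moment is therefore $h'(0)/[2z_1+h(0)]$, which is finite. The heavy tails found for a half-line \cite{Bressloff22} are unaffected, since in that case $h=\sqrt{s/D}$.

\section{First-passage time problem}

From now on all thresholds are finite. Let $Y_n$ be the index of the interface at which the $n$-th round ends, and let $Y(t)$ be the index of the most recent restart at time $t$. The sequence $Y_n$ is a birth--death chain, so the escape problem can be solved without transfer matrices.

\subsection{Splitting probabilities and mean escape time}

Let $q^+$ be the probability that a round begun at the left end of a layer is killed at the right end, and let $\tau^+$ be the mean duration of such a round. Define $q^-$ and $\tau^-$ in the same way for a round begun at the right end. Letting $s\to0$ in (\ref{AC}), (\ref{f}) and (\ref{GQ}) gives
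\begin{equation}
\label{q}
q^+=\P[N_0>N_1],\qquad q^-=\P[N_1>N_0],\qquad \tau^\pm=\frac{L^2}{2D}\,(2C+q^\pm).
\end{equation}
Here the Poisson means are $\hl_i/L$, and $C=\E\min\{N_0,N_1\}$ now denotes the value at $s=0$.

The chain moves from $k$ to $k+1$ with probability $q^+_{k+1}/2$, moves to $k-1$ with probability $q_k^-/2$, and otherwise stays at $k$. A round begun at $a_k$ lasts on average $\overline\tau_k=(\tau_{k+1}^++\tau_k^-)/2$. Define a potential, resistances and a scale function by
\begin{equation}
\label{V}
V_j-V_{j-1}=\ln\frac{q_j^-}{q_j^+},\qquad R_j=\frac{\e^{V_{j-1}}}{q_j^+}=\frac{\e^{V_j}}{q_j^-},\qquad Z_j-Z_{j-1}=R_j,
\end{equation}
with $Z_0=0$. The additive constant in $V$ is immaterial. Since $q^+_{k+1}R_{k+1}=q_k^-R_k$, the sequence $Z_{Y_n}$ is a martingale, and the chain is reversible with respect to the weights $\e^{-V_k}$. Starting with a restart at $a_k$, the probability of absorption at $a_m$ and the mean absorption time are therefore
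\begin{equation}
\label{FPT}
\pi_k=\frac{Z_k}{Z_m},\qquad T_k=2\sum_{i=1}^{m-1}\overline\tau_i\,\e^{-V_i}\,\frac{Z_{\min\{k,i\}}\big(Z_m-Z_{\max\{k,i\}}\big)}{Z_m}.
\end{equation}
The coefficient of $\overline\tau_i$ is the usual Green's function of the chain, that is, the mean number of restarts at $a_i$. The same formulas give the exit statistics from any interval of interfaces.

\subsection{Matched membranes}

For exponential thresholds with means $M_0,M_1$, one has $q^+/q^-=M_0/M_1$ for every width $L$. This is why the potential telescopes in the classical theory. We now find all pairs of distributions with finite means for which $q^+/q^-$ does not depend on $L$.

Introduce the Hankel transforms
\begin{equation}
\Phi_i(\xi)=\E\,J_0\Big(2\sqrt{\xi\,\hl_i}\Big),\qquad \xi\geq0,
\end{equation}
where $J_0$ is the Bessel function. They are continuously differentiable, with $|\Phi_i|\leq\Phi_i(0)=1$ and $|\Phi_i'|\leq-\Phi_i'(0)=M_i$. For fixed thresholds $x$ and $y$, Weber's second exponential integral \cite[section 13.31]{Watson} gives
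\[
\P[N_0=N_1]=\e^{-(x+y)/L}I_0\Big(\frac{2\sqrt{xy}}{L}\Big)=L\int_0^\infty\e^{-L\xi}J_0(2\sqrt{\xi x})J_0(2\sqrt{\xi y})\,d\xi.
\]
Moreover, $\P[N_0>N_1]$ vanishes at $x=0$ and has $x$-derivative $L^{-1}\P[N_0=N_1]$. We integrate in $x$, using $\int_0^xJ_0(2\sqrt{\xi x'})dx'=-\partial_\xi J_0(2\sqrt{\xi x})$, and then average over the thresholds. This yields
\begin{equation}
\label{Hankel}
q^+=-\int_0^\infty\e^{-L\xi}\,\Phi_0'(\xi)\Phi_1(\xi)\,d\xi,\qquad q^-=-\int_0^\infty\e^{-L\xi}\,\Phi_0(\xi)\Phi_1'(\xi)\,d\xi.
\end{equation}
Thus the crossing probabilities are Laplace transforms with respect to the width of the layer.

Suppose that $q^+=cq^-$ on a set of widths with an accumulation point in $(0,\infty)$. By analyticity and uniqueness of the Laplace transform, $\Phi_0'\Phi_1=c\,\Phi_0\Phi_1'$. Setting $\xi=0$ shows that $c=M_0/M_1$. Hence
\begin{equation}
\label{match}
M_1\,\Phi_0'(\xi)\Phi_1(\xi)=M_0\,\Phi_0(\xi)\Phi_1'(\xi)\qquad\mbox{for all }\xi\geq0.
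\end{equation}
Conversely, (\ref{match}) implies that $q^+/q^-=M_0/M_1$ for all $L$. We call two distributions \emph{matched} if they satisfy (\ref{match}).

Up to the first zero of $\Phi_0\Phi_1$, the condition says that $\Phi_0^{1/M_0}=\Phi_1^{1/M_1}$. Note also that $\Phi_i$ determines the distribution of $\hl_i$. Indeed, it is the characteristic function, at wavenumber $2\sqrt\xi$, of an isotropic planar vector of squared length $\hl_i$. Matching is therefore a statement about convolution powers in the sense of Kingman \cite{Kingman63}. It has the following consequences.
\medskip

\noindent i) An exponential distribution has $\Phi=\e^{-M\xi}$. It is matched with all exponential distributions and with no others.
\medskip

\noindent ii) Every distribution is matched with itself. There are also less obvious pairs. If ${\bf x},{\bf x}'$ are independent and identically distributed (i.i.d.) isotropic planar vectors, then $|{\bf x}|^2$ and $|{\bf x}+{\bf x}'|^2$ are matched, since their transforms are $\Phi$ and $\Phi^2$.
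\medskip

\noindent iii) If the variance is finite, then $M^{-1}\ln\Phi=-\xi+({\rm Var}\,\hl-M^2)\xi^2/4M+o(\xi^2)$. For a gamma distribution of shape $\mu$ and rate $z$, the coefficient of $\xi^2$ is $(1-\mu)/4z$. Two gamma distributions with the same shape $\mu\neq1$ and different rates are therefore never matched.
\medskip

Call a membrane symmetric if $\Psi_k^+=\Psi_k^-$. Two unmatched symmetric membranes form a pump. Choose widths $L,L'$ that give different values of $q^+/q^-$, and alternate both the membranes and the widths. Then $V_{k+2}-V_k$ is a non-zero constant, and by (\ref{FPT}) the particle escapes to infinity in a definite direction.

\subsection{Identical layers}

Consider an infinite stack with a common width $L$, diffusivity $D$ and threshold distribution $\Psi$. Then $q^+=q^-=q$. Each round that ends at the far side of its layer changes $Y$ by $\pm1$, according to an independent fair coin. So $\E[Y(t)^2]$ is the mean number of such rounds completed by time $t$. This is non-decreasing, and has Laplace transform $\widetilde f_1(0,s)/[s^2\widetilde Q_0(s)]$. We apply Karamata's Tauberian theorem \cite{BGT}, noting that $|X(t)-LY(t)|\leq L$ when $a_0=0$. If $\int_0^\infty\Psi^2d\ell<\infty$, then $C<\infty$ and
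\begin{equation}
\E[X(t)^2]\sim2D_{\rm eff}\,t,\qquad \frac{D}{D_{\rm eff}}=1+\frac{2\,\E\min\{N_0,N_1\}}{\P[N_0>N_1]}.
\end{equation}
For $\Psi=\e^{-2\kappa\ell/D}$ the last term is $D/\kappa L$, in agreement with Ref.~\cite{Tanner78}. On the other hand, if $\Psi(\ell)\sim(\ell_c/\ell)^\nu$ with $0<\nu<1/2$, then (\ref{sand}) gives $Q_0(t)\sim(L\ell_c/Dt)^{2\nu}$, and
\begin{equation}
\E[X(t)^2]\sim qL^2\,\frac{\sin2\pi\nu}{2\pi\nu}\left(\frac{Dt}{L\ell_c}\right)^{2\nu}.
\end{equation}
The exponent is $2\nu$ rather than $\nu$ because the two ends of a layer compete. For $1/2<\nu\leq1$ the motion remains diffusive, even though each threshold has infinite mean.

\section{Random multi-layered media}

We now consider an infinite stack of symmetric membranes at positions $a_k$, $k\in{\mathbb Z}$, with $a_0=0$ and a common diffusivity $D$. We make two assumptions about the disorder.
\medskip

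\noindent i) The types $\omega_k$ of the membranes are i.i.d., taking each of finitely many values with positive probability. Type $\omega$ has a threshold distribution with finite mean $M_\omega$.
\medskip

\noindent ii) The widths $L_j$ are i.i.d. and independent of the types. Their distribution has infinite support, contained in a compact subset of $(0,\infty)$.
\medskip

\noindent Averages over the medium are denoted by $\langle\cdot\rangle$. The process begins with a restart at $a_0$.

The following bounds are uniform in the medium. The $q_j^\pm$ are bounded away from zero, by continuity in $L$. The $\overline\tau_k$ are bounded, since $C\leq M_\omega/L$. Finally, (\ref{f}) gives $1-\E_i\e^{-s\calT}\geq(\alpha-\beta)\wPsi_i(\alpha)$, so $\E_i\e^{-\calT}\leq1-c$ for some $c>0$. It follows that the mean number of restarts in any time interval of unit length is at most $\e\sum_n(1-c)^n=\e/c$.

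\subsection{The random potential}

Write $V_j-V_{j-1}=\chi(\omega_{j-1},L_j,\omega_j)$. The function $\chi$ is bounded and continuous in $L$. Reflecting a layer shows that $\chi(\omega,L,\omega')=-\chi(\omega',L,\omega)$. Let $\phi(\omega)$ be the average of $\chi(\omega,L,\omega')$ over $L$ and $\omega'$, so that $\langle\phi\rangle=0$. Set
\begin{equation}
\label{sigma}
\chi_0(\omega,L,\omega')=\chi(\omega,L,\omega')-\phi(\omega)+\phi(\omega'),\qquad \sigma^2=\langle\chi_0^2\rangle=\langle\chi^2\rangle-2\langle\phi^2\rangle.
\end{equation}
The variables $\chi_0(\omega_{j-1},L_j,\omega_j)$ are bounded, stationary and 1-dependent. They have zero conditional mean given either $\omega_{j-1}$ or $\omega_j$, and so are uncorrelated. Their partial sums differ from $V$ by a bounded amount. The invariance principle for 1-dependent sequences \cite{Billingsley} then gives
\begin{equation}
\label{Donsker}
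H^{-1}V_{\lfloor yH^2\rfloor}\Longrightarrow\sigma W(y),\qquad H\to\infty,
\end{equation}
locally uniformly in $y$, where $W$ is a two-sided standard BM.

If $\sigma=0$, then for every pair of types $\chi$ is constant on the support of $L$. This support has an accumulation point, so every pair is matched by section 4.2. Conversely, if every pair is matched, then $\chi=\ln(M_{\omega'}/M_\omega)$ and $\sigma=0$.

\subsection{Matched types}

In this case we may take $\e^{V_k}=M_{\omega_k}$. Then $Y_n$ is a random walk among stationary ergodic conductances, bounded away from zero and infinity, with reversible weights $w_k=1/M_{\omega_k}$. It is standard that the medium seen from $Y_n$ is a stationary ergodic Markov chain, once the law of the medium is weighted by $w_0/\langle w_0\rangle$ \cite{Kozlov85,Zeitouni04}. This remains true when the durations of the rounds are appended, since they can be generated from the chain and an independent i.i.d.\ sequence.

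The martingale $Z_{Y_n}$ has bounded increments. At site $k$ their conditional variance is $(R_k+R_{k+1})/2w_k$. By the ergodic theorem, for almost every medium, the variance per step converges to $\langle R_1\rangle/\langle w_0\rangle$ and the time per step converges to $\langle w_0\overline\tau_0\rangle/\langle w_0\rangle$. The martingale invariance principle and a random time change \cite{Billingsley} show that $Z_{Y(t)}$ rescales to a BM with variance $\langle R_1\rangle/\langle w_0\overline\tau_0\rangle$ per unit time. Moreover, $Z_k/k\to\langle R_1\rangle$ and $a_k/k\to\langle L\rangle$ as $|k|\to\infty$, and $X(t)-a_{Y(t)}$ is bounded. Hence $X$ rescales to a BM with $2D_{\rm eff}=\langle L\rangle^2/(\langle R_1\rangle\langle w_0\overline\tau_0\rangle)$. Using (\ref{q}) and the reflection symmetry of the disorder,
\begin{equation}
\label{Deff}
D_{\rm eff}=\frac{D\,\langle L\rangle^2}{\big\langle M/q^+\big\rangle\,\big\langle L^2(2C+q^+)/M\big\rangle}.
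\end{equation}
The averages are over a single layer, and $M$ is the mean threshold at its left end. For exponential thresholds with $M=D/2\kappa$, the two averages in the denominator are $\langle L\rangle+\langle D/\kappa\rangle$ and $\langle L\rangle$. We then recover the classical series formula.

\subsection{Unmatched types}

Now let $\sigma>0$ and put $H=\ln t$. We follow Sinai's valley argument \cite{Sinai82,Zeitouni04}. An extra step is needed because $Y(t)$ is not a Markov process.

We first recall the valley structure of $U=\sigma W$ \cite{Neveu89,Zeitouni04}. Almost surely there are points $y_-<0<y_+$, the consecutive maxima of height scale one around the origin, and a point $y_*\neq0$ between them, with the following properties:
\medskip

\noindent i) $y_*$ is the unique minimum of $U$ on $[y_-,y_+]$, and $U(y_\pm)>U(y_*)+1$;

\noindent ii) $y_-$ and $y_+$ are the unique maxima of $U$ on $[y_-,y_*]$ and $[y_*,y_+]$, respectively;

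\noindent iii) on moving from $y_-$ or $y_+$ towards $y_*$, every rise of $U$ is less than one.
\medskip

\noindent The variable $\sigma^2y_*$ has the Kesten--Golosov density \cite{Kesten86}
\begin{equation}
\label{KG}
\frac2\pi\sum_{n=0}^\infty\frac{(-1)^n}{2n+1}\exp\left(-\frac{(2n+1)^2\pi^2|y|}{8}\right).
\end{equation}

The estimates below involve the medium only through $V$ and the uniform bounds stated earlier. By Skorokhod's representation theorem, we may therefore assume that (\ref{Donsker}) holds almost surely along any given sequence $t\to\infty$. Take $y_*>0$, the other case being symmetric. Put $k_\pm=\lfloor y_\pm H^2\rfloor$ and $k_*=\lfloor y_*H^2\rfloor$. Fix $\epsilon>0$, and let $\mathcal B$ be the set of $k\in[k_-,k_+]$ with $|k-k_*|>\epsilon H^2$. By (i)--(iii), there is a $\delta>0$ such that for large $t$
\begin{subequations}
\begin{align}
V_{k_-}-\max_{0\leq k\leq k_*}V_k&\geq\delta H,&\max_{k_-\leq k\leq k'\leq k_*}(V_{k'}-V_k)&\leq(1-\delta)H,\label{va}\\
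V_{k_\pm}-V_{k_*}&\geq(1+\delta)H,&\min_{k\in\mathcal B}V_k-V_{k_*}&\geq\delta H.\label{vb}
\end{align}
\end{subequations}

\paragraph{Arrival at the bottom} Apply (\ref{FPT}) to the interval $[k_-,k_*]$, and use (\ref{va}). The probability of reaching $k_-$ before $k_*$ is $O(H^2\e^{-\delta H})$. The mean exit time is at most
\[
2\sum_{k_-<k<k_*}\overline\tau_k\,\e^{-V_k}(Z_{k_*}-Z_k)=O\big(H^4\e^{(1-\delta)H}\big)=o(t).
\]
So the particle reaches $k_*$ before time $t$ with probability tending to one.

\paragraph{Confinement} An excursion of $Y_n$ from $k_*$ reaches a site $k\neq k_*$ with probability $\e^{V_{k_*}}/(2|Z_k-Z_{k_*}|)$. By (\ref{vb}), this is at most $\e^{-(1+\delta)H}$ for $k=k_\pm$. The mean number of excursions begun during a time $t$ is $O(t)$. Hence the probability of leaving the valley within a time $t$ of arriving at $k_*$ is $O(\e^{-\delta H})$.

\paragraph{Localization at a fixed time} Start with a restart at $k_*$. Let $\mathcal U(du)$ be the mean number of restarts at $k_*$ in $du$. Let $\varphi(v)$ be the probability that $Y(v)\in\mathcal B$ and that the first excursion is still in progress at time $v$. Decomposing according to the last restart at $k_*$, for any $t'\geq0$,
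\begin{equation}
\P[Y(t')\in\mathcal B]=\int_{[0,t']}\varphi(t'-u)\,\mathcal U(du)\leq\frac{\e}{c}\sum_{n=0}^\infty\ \sup_{n\leq v<n+1}\varphi(v).
\end{equation}
The $n$-th supremum is at most the probability that $[n,n+1)$ meets a round of the first excursion that began in $\mathcal B$. A round of duration $\calT$ meets at most $\calT+2$ such intervals. Once at $k$, the chain makes on average at most $2\e^{-V_k}|Z_k-Z_{k_*}|$ visits there before hitting $k_*$, by (\ref{FPT}). So the mean number of restarts at $k$ per excursion is at most $\e^{V_{k_*}-V_k}$. Therefore, by (\ref{vb}),
\begin{equation}
\sup_{t'\geq0}\P[Y(t')\in\mathcal B]\leq\frac{\e}{c}\sum_{k\in\mathcal B}\e^{V_{k_*}-V_k}(\overline\tau_k+2)=O(H^2\e^{-\delta H}).
\end{equation}

Combining the three estimates at the first restart at $k_*$ shows that $Y(t)/H^2\to y_*$ in probability. Since $a_k/k\to\langle L\rangle$ and $X(t)-a_{Y(t)}$ is bounded, we arrive at our final result.

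\result{D}{Under the two assumptions on the disorder, the following alternative holds. If every pair of types satisfies (\ref{match}), then for almost every medium the process $\varepsilon X(t/\varepsilon^2)$ converges in law, as $\varepsilon\to0$, to BM with the diffusivity (\ref{Deff}). Otherwise the constant $\sigma$ in (\ref{sigma}) is positive and, under the joint law of the medium and the particle,
\[
\frac{\sigma^2X(t)}{\langle L\rangle(\ln t)^2}
\]
converges in law, as $t\to\infty$, to the density (\ref{KG}).}

By section 4.2, the second alternative applies to every mixture of exponential and non-exponential membranes, however rare the latter are. It also applies to gamma thresholds with a fixed shape $\mu\neq1$ and at least two different rates, however close $\mu$ is to one.

\section{Discussion}

In this paper we extended the equivalence between multi-layer snapping out BM and a diffusion equation to arbitrary threshold distributions. The natural coefficient turned out to be a matrix kernel attached to each layer, rather than a scalar permeability attached to each membrane. We determined exactly when this matrix is diagonal and when it has finite moments. We then showed that memory can change the large-scale behavior of a stack qualitatively. Unless the membranes are matched, a periodic stack can pump the particle in one direction, and a random stack confines it to distances of order $(\ln t)^2$. This occurs even though each membrane is symmetric and every round has a bounded mean duration.

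Several restrictions should be kept in mind. The diffusion equation was solved in the Laplace domain, and we did not study numerical inversion. Result D assumes finitely many types with finite mean thresholds. When the widths take only finitely many values, $\sigma$ may vanish for reasons other than (\ref{match}). It would also be useful to understand the crossover from normal to Sinai diffusion when $\sigma$ is small.

Finally, our conclusions depend on the rule of Ref.~\cite{Bressloff23} that a restart erases the local times at both ends of a layer. This is what couples neighboring membranes, and it is natural if the memory is an internal state of the particle. If each membrane instead kept its own record of encounters, then the embedded walk would be self-interacting and would require a different analysis. Since the pump of section 4.2 sustains a current, any physical realization of the present rule with unmatched membranes must be driven out of equilibrium.

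\end{document}
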